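# A short proof of the typical-random-code exponent for white and colored Gaussian channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav (2018) found the exact error exponent of the typical random spherical code on the white Gaussian channel. For the colored channel with mismatched decoding he gave a two-parameter lower bound that is tight at low rates. We prove both results from scratch, using one packing inequality for spherical correlations. The lower bound follows in three steps, with an explicit finite-length error. The exact formula follows from first and second moments, without types, nets or minimax arguments, and extends to parallel channels with mismatch. We also determine the rate up to which the two-parameter bound is exact.

## 1. Model and results

Fix $n\ge1$, signal-to-noise ratios $s_i\ge0$ and decoder weights $\mu_i>0$ for $1\le i\le n$, a parameter $\beta>0$, and a rate $R>0$. Operations on $n$-vectors are coordinatewise, and a bar denotes the average of the $n$ coordinates. Put
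$$I(r)=-\tfrac12\ln(1-r^2),\qquad \bar I(r)=\overline{I(r)}.$$
By convexity, $I(\gamma r)\le\gamma I(r)$ for $0\le\gamma\le1$.

There are $n$ parallel channels, each used $\ell$ times. Let $N=n\ell$ and $M=\lfloor e^{NR}\rfloor$, with $\ell\ge4$ and $M\ge2$. Codeword $x_m$, $1\le m\le M$, has segments $x_{m,i}=\sqrt{\ell s_i}\,u_{m,i}$, where the $u_{m,i}$ are independent uniform unit vectors in $\mathbb R^\ell$.

When $m$ is sent, the output is $y=x_m+z$, with $z$ standard Gaussian. The decoder outputs $k$ with probability proportional to $e^{\beta q(x_k,y)}$, where
$$q(x,y)=\sum_i\mu_i\langle x_i,y_i\rangle .$$
Let $\pi_{mm'}$ be the probability that it outputs $m'$ from $y=x_m+z$. The error probability of the code is
$$P_e=\frac1M\sum_{m\ne m'}\mathbb E_z\,\pi_{mm'} .$$
A subscript $z$ means that the code is held fixed. The *typical-random-code (TRC) exponent* is the limit of $-\frac1N\mathbb E\ln P_e$ as $\ell\to\infty$. By $\beta=\infty$ we mean the decoder that maximizes $q$, breaking ties uniformly.

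This is the model of [1] after dividing each channel by its noise standard deviation. In the notation there, $s_i=P_i/\sigma_i^2$ and $\mu_i=\sigma_i^2/\tilde\sigma_i^2$. At $R=0$ the code has one word, so zero-rate values are understood as limits.

### The two-parameter bound

For finite $\lambda\in[0,\beta]$ and $\theta\ge1$, define
$$S_i=\lambda\mu_i(1-\lambda\mu_i)s_i,\qquad A_i=A(s_i,\mu_i,\lambda,\theta)=\min_{|\rho|<1}\{S_i(1-\rho)+\theta I(\rho)\},$$
$$F(\lambda,\theta)=\bar A-(2\theta-1)R,\qquad E^-(R)=\sup_{\lambda,\theta}F(\lambda,\theta).$$

**Theorem A.** *For $0<\beta\le\infty$ and all such $\lambda,\theta$,*
$$-\frac1N\,\mathbb E\ln P_e\ \ge\ F(\lambda,\theta)-\theta\,\frac{6R+\ln\ell}{\ell-3}.$$

Letting $\ell\to\infty$ gives the lower bound $E^-(R)$, which is Theorem 2 of [1].

For the colored channel, [1] assumes that, as $n\to\infty$,
$$\overline{G(s,\mu)}\to\frac1{2\pi}\int_0^{2\pi}G(\mathrm{snr}(\omega),\mu(\omega))\,d\omega\quad\text{for continuous }G.\tag{1}$$
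Take $G=A(\cdot,\cdot,\lambda,\theta)$, pass to the limit, and then optimize. This gives Corollary 1 of [1]:
$$\liminf\,-\frac1N\mathbb E\ln P_e\ \ge\ \sup_{\lambda,\theta}\Big\{\frac1{2\pi}\int_0^{2\pi}A(\mathrm{snr}(\omega),\mu(\omega),\lambda,\theta)\,d\omega-(2\theta-1)R\Big\}.\tag{2}$$
The error in Theorem A does not depend on $n$, so $n$ and $\ell$ may tend to infinity in any manner.

### The exact formula

Let $\beta<\infty$. A *state* is a quadruple $\xi=(\rho,a,b,v)$ of $n$-vectors with $|\rho_i|<1$ and $v_i>0$. Associate with it the vectors
$$h=\sqrt s+a,\qquad h'=\rho h+\sqrt{1-\rho^2}\,b,\qquad \eta=\sqrt{h^2+b^2+v},\qquad c=\beta\mu\sqrt s\,\eta,$$
and the numbers
$$H=\bar I(\rho)+\tfrac12\,\overline{a^2+b^2+v-1-\ln v},\qquad g=\beta\,\overline{\mu\sqrt s\,h},\qquad g'=\beta\,\overline{\mu\sqrt s\,h'},$$
$$\alpha=\max_{r:\ \bar I(r)\le R}\{\overline{c\,r}+R-\bar I(r)\},\qquad \Phi_\gamma=\max\{g,g',\gamma\alpha\}-g'.$$
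All are continuous in $\xi$. The functions $H,\alpha,\Phi_\gamma$ are nonnegative, and $H$ has compact sublevel sets. So the following minimum is attained:
$$E(R)=\min_{\xi:\ \bar I(\rho)\le2R}(H+\Phi_1)-R .$$

**Theorem B.** *As $\ell\to\infty$ with $n$ fixed, $-\frac1N\ln P_e\to E(R)$ in probability and in $L^1$. In particular, the TRC exponent exists and equals $E(R)$.*

Theorem 1 of [1] is the case $n=1$, $\mu=1$. To see this, substitute
$$\rho_{XX'}=\rho,\qquad\sigma_Y=\sigma\eta,\qquad\rho_{XY}=h/\eta,\qquad\rho_{X'Y}=h'/\eta$$
in the definition of $\Gamma$ there. For fixed $\rho$, the triples $(a,b,v)$ parametrize the positive definite covariance matrices in that definition, and $\sigma^2_{Y|XX'}=\sigma^2v$. Singular matrices give the value $+\infty$. The terms outside the positive part sum to $\frac12(a^2+b^2+v-1-\ln v)$, and the positive part is $[\max\{g,\alpha\}-g']_+=\Phi_1$. Hence
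$$E(R)=\inf_{|\rho|\le\sqrt{1-e^{-4R}}}\{\Gamma(\rho)+I(\rho)\}-R,$$
which is Merhav's formula.

### Tightness

Suppose $s\ne0$. Let $\lambda_1$ be the maximizer of $F(\cdot,1)$; it exists and is unique by Section 5. Put $t=\lambda_1\mu$, let $\rho_i$ attain the minimum defining $A_i$ at $(\lambda_1,1)$, and set
$$R_c=\overline{\ \tfrac12\ln\Big(\frac1{1-\rho^2}+t^2s\Big)+ts(1-2t)(1-\rho)\ }.$$

**Theorem C.** *Let $0<\beta\le\infty$. For $0<R<R_c$, the TRC exponent equals $E^-(R)$. For $R>R_c$, we have $\liminf_\ell-\frac1N\mathbb E\ln P_e>E^-(R)$. Moreover, $R_c>2R_*$, where $R_*=\frac12\bar I(\rho)$.*

The rate $R_*$ is where $E^-$ becomes a straight line [1], so the whole curved part of $E^-$ is exact. For the white channel with $\mu=1$ and $\beta\ge\frac12$,
$$R_c=\tfrac12\ln\Big(\tfrac12+\tfrac s4+\tfrac12\sqrt{1+s^2/4}\Big),$$
which is Shannon's critical rate [11].

## 2. Earlier proofs and what is new

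Barg and Forney [4] found the TRC exponent of the binary symmetric channel. Merhav found it for discrete memoryless channels [2] and then treated the Gaussian case [1].

The proof of the exact formula in [1] uses the identity $\mathbb E\ln P_e=\lim_{r\to\infty}r\ln\mathbb EP_e^{1/r}$, a truncation of the output, an exponentially large net of outputs, an estimate from [3], Gaussian type classes, and fractional moments of pair enumerators. The remaining steps, including the converse, are referred to [2]. The two-parameter bound is derived by further type computations and minimax exchanges. Tightness is shown, for deterministic decoding, up to a rate given by a nested optimization.

For finite alphabets, Tamir, Merhav, Weinberger and Guillén i Fàbregas [5] proved concentration of the exponent through large deviations of dependent enumerators. They obtain tail rates that we do not pursue. Truong, Cocco, Font-Segura and Guillén i Fàbregas [7] proved concentration under maximum-likelihood decoding, using de Caen's inequality and the sphere-packing bound.

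The simplest earlier route to bounds like Theorem A that I know is that of Cocco, Guillén i Fàbregas and Font-Segura [6], based on Gallager's fractional moments [8]. It gives a one-sided, multi-letter bound, whose spherical integrals would still have to be evaluated here. It does not give Theorem B.

The simplifications in this paper are as follows.

1. **One packing statistic replaces the enumerators.** It is chosen to cancel the spherical density, so its moment bound only requires integrating a constant. This proves Theorem A with no asymptotic analysis, and it is used twice more in Theorem B.
2. **The decoder's normalizing sum is estimated at one output at a time.** No truncation, net or union bound over outputs is needed.
3. **The converse is one application of Chebyshev's inequality and one of Markov's.** This works because the noise coordinates relative to a pair of codewords are independent of the entire code.

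Our proof of Theorem A is a close relative of [6, 8], and the larger saving is in Theorem B. The statements that go beyond [1] are the finite-length bound, the exact formula and concentration for parallel channels with mismatch, and the sharp threshold $R_c$.

Several ingredients are classical. Channel-independent packing statistics go back to Csiszár and Körner [9]. Second-moment counting of codeword pairs appears in [4, 2]. Lemma 2 is the random energy model calculation [10], and its part (b) is a fixed-output form of the estimate in [3]. All are proved below. Besides elementary probability, we use only Chernoff's bound: a binomial variable with mean $\Lambda$ is less than $\Lambda/2$ with probability at most $e^{-\Lambda/8}$.

## 3. The packing inequality and Theorem A

"With high probability" (w.h.p.) means with probability tending to 1 as $\ell\to\infty$ with $n$ fixed.

The inner product $r$ of a uniform unit vector in $\mathbb R^\ell$ with a fixed unit vector has density $\frac\kappa2e^{-(\ell-3)I(r)}$ on $(-1,1)$, where $\kappa\ge1$ is a normalizing constant. For $0\le t<1$,
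$$\int_t^1(1-r^2)^{\frac{\ell-3}2}dr\ \ge\int_t^1r(1-r^2)^{\frac{\ell-3}2}dr=\frac{(1-t^2)^{\frac{\ell-1}2}}{\ell-1}\ \ge\ \frac{e^{-\ell I(t)}}{\ell}.$$
Taking $t=0$ shows that $\kappa\le\ell$. Therefore
$$\mathbb E\,e^{(\ell-3)I(r)}=\kappa\le\ell,\qquad \mathbb P(r\ge t)\ge\frac{e^{-\ell I(t)}}{2\ell}.\tag{3}$$

A *correlation vector* is a vector of $n$ independent copies of $r$. For example, $\rho_{mm'}=(\langle u_{m,i},u_{m',i}\rangle)_i$ is a correlation vector when $m\ne m'$.

**Lemma 1 (packing).** *Let $r_1,\dots,r_L$ be correlation vectors, possibly dependent, and let $W=\sum_ke^{N\bar I(r_k)}$. Then*
$$\mathbb E\ln W\le\frac{\ell}{\ell-3}\ln(L\ell^n).$$
*If $L\le e^{NC}$ for a constant $C$, then $W\le e^{N(C+\varepsilon)}$ w.h.p. for each $\varepsilon>0$.*

*Proof.* Subadditivity of $x\mapsto x^{1-3/\ell}$ and (3) give $\mathbb EW^{1-3/\ell}\le L\ell^n$. The first claim follows by Jensen's inequality. By Markov's inequality, the second fails with probability at most $\ell^ne^{3n(C+\varepsilon)-N\varepsilon}\to0$. ∎

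**Proof of Theorem A.** Fix the code and $m\ne m'$. Write $\rho=\rho_{mm'}$ and $y=x_m+z$. The score difference $D=q(x_{m'},y)-q(x_m,y)$ is Gaussian, with
$$\mathbb E_zD=-N\,\overline{\mu s(1-\rho)},\qquad \operatorname{Var}_zD=2N\,\overline{\mu^2s(1-\rho)}.\tag{4}$$
We have $\pi_{mm'}\le\min\{1,e^{\beta D}\}\le e^{\lambda D}$. For $\beta=\infty$, replace the middle term by $\mathbf 1\{D\ge0\}$. By (4) and the definition of $A_i$,
$$\mathbb E_z\pi_{mm'}\le e^{-N\overline{S(1-\rho)}}\le e^{-N\bar A}\,e^{\theta N\bar I(\rho)} .$$
Sum over pairs. Since $\theta\ge1$,
$$P_e\le\frac{e^{-N\bar A}}M\,W^\theta,\qquad\text{where } W=\sum_{m\ne m'}e^{N\bar I(\rho_{mm'})}.$$
Lemma 1 with $L\le M^2$ now gives
$$\mathbb E\ln P_e\le-N\bar A+(2\theta-1)\ln M+\theta\,\frac{6\ln M+N\ln\ell}{\ell-3}.$$
Since $\ln M\le NR$, the theorem follows. ∎

## 4. Proof of Theorem B

### 4.1 The state of a pair

Given $m\ne m'$ and $z$, define a random state $\xi_{mm'}=(\rho,a,b,v)$ as follows. Put $\rho=\rho_{mm'}$. In channel $i$, apply Gram–Schmidt to $u_{m,i},u_{m',i}$. Let $a_i,b_i$ be the coordinates of $z_i/\sqrt\ell$ along the two resulting unit vectors, and let $v_i$ be the squared norm of its remaining component.

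For $y=x_m+z$ we then have $\|y_i\|=\sqrt\ell\,\eta_i$, and
$$\pi_{mm'}=\frac{e^{Ng'}}{e^{Ng}+e^{Ng'}+Z_{mm'}},\qquad Z_{mm'}=\sum_{k\ne m,m'}e^{\beta q(x_k,y)}.\tag{5}$$
Here and below, functions of the state are evaluated at $\xi_{mm'}$.

Given the code, the variables $a_i,b_i\sim\mathcal N(0,1/\ell)$ and $\ell v_i\sim\chi^2_{\ell-2}$ are independent. In particular, **the law of $(a,b,v)$ does not depend on the code.**

Multiplying the densities shows that the law $\nu_\ell$ of $\xi_{mm'}$ has density proportional to
$$\prod_i(1-\rho_i^2)^{\frac{\ell-3}2}\,v_i^{\frac{\ell-4}2}\,e^{-\frac\ell2(a_i^2+b_i^2+v_i)}.$$
This also defines a probability law $\nu_3$ with positive density, and
$$d\nu_\ell=\kappa'_\ell\,e^{-(N-3n)H}\,d\nu_3 .$$
Since $H$ is continuous with minimum 0, we have $1\le\kappa'_\ell\le e^{N\delta}/\nu_3(H<\delta)$ for every $\delta>0$. Thus $\kappa'_\ell=e^{o(N)}$.

Two bounds follow. For a continuous $\Psi\ge0$ and a nonempty Borel set $\mathcal K$ of states,
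$$\int_{\mathcal K}e^{-N\Psi}d\nu_\ell\le e^{-N(\inf_{\mathcal K}(H+\Psi)-o(1))}.\tag{6}$$
For an open set $O$ containing a state $\xi_0$,
$$\nu_\ell(O)\ge e^{-N(H(\xi_0)+o(1))}.\tag{7}$$
For (6), use $N\Psi\ge(N-3n)\Psi$ and bound the integrand by its supremum. For (7), integrate over $O\cap\{H<H(\xi_0)+\delta\}$, which has positive $\nu_3$-measure for every $\delta>0$.

### 4.2 The other codewords

**Lemma 2.** *Fix $0<\varepsilon<1$. Conditionally on $x_m,x_{m'},z$, and uniformly in their values:*

*(a) $Z_{mm'}\le e^{N(1+\varepsilon)\alpha}$ w.h.p.;*

*(b) for large $\ell$, $Z_{mm'}\ge e^{N(1-\varepsilon)\alpha}$ except with probability at most $\exp(-e^{\varepsilon RN/2})$.*

Conditioning on a codeword always includes conditioning on its unit vectors.

*Proof.* The vectors $r_k=(\langle u_{k,i},y_i\rangle/\|y_i\|)_i$, $k\ne m,m'$, are conditionally independent correlation vectors, and $Z_{mm'}=\sum_ke^{N\overline{c\,r_k}}$.

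(a) By Lemma 1, w.h.p. $\sum_ke^{N\bar I(r_k)}\le e^{N(1+\varepsilon)R}$. On this event each $r_k$ satisfies $\bar I(r_k)\le(1+\varepsilon)R$, so $r_k/(1+\varepsilon)$ is admissible in the definition of $\alpha$. Using $I(\gamma r)\le\gamma I(r)$, we get
$$\overline{c\,r_k}\le(1+\varepsilon)(\alpha-R)+\bar I(r_k).$$
Multiply by $N$, exponentiate, and sum over $k$.

(b) Let $r$ attain $\alpha$. Since $c\ge0$, we may take $r\ge0$. The number of $k$ with $r_k\ge(1-\varepsilon)r$ in every coordinate is binomial. By (3), its mean satisfies
$$\Lambda\ge\frac{M-2}{(2\ell)^n}\,e^{-N(1-\varepsilon)\bar I(r)}\ge8\,e^{\varepsilon RN/2}\,e^{N(1-\varepsilon)(R-\bar I(r))}$$
once $\ell$ exceeds a threshold that does not depend on $r$. Except with probability $e^{-\Lambda/8}\le\exp(-e^{\varepsilon RN/2})$, this number is at least $\Lambda/2$. In that case
$$Z_{mm'}\ge\tfrac12\Lambda\,e^{N(1-\varepsilon)\overline{c\,r}}\ge e^{N(1-\varepsilon)\alpha}.\qquad∎$$

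### 4.3 Upper bound on $P_e$

By Lemma 1, w.h.p. every pair has $\bar I(\rho_{mm'})\le2R+\varepsilon$. On that event $P_e$ equals
$$P'=\frac1M\sum_{m\ne m'}\mathbf 1\{\bar I(\rho_{mm'})\le2R+\varepsilon\}\ \mathbb E_z\pi_{mm'}.$$
Put
$$E_\varepsilon=\min_{\bar I(\rho)\le2R+\varepsilon}(H+\Phi_{1-\varepsilon})-R.$$
Outside the exceptional event of Lemma 2(b), formula (5) gives $\pi_{mm'}\le e^{-N\Phi_{1-\varepsilon}}$. Hence, by (6),
$$\mathbb EP'\le M\Big(e^{-N(E_\varepsilon+R-o(1))}+\exp(-e^{\varepsilon RN/2})\Big)\le e^{-N(E_\varepsilon-o(1))}.$$
By Markov's inequality, $-\frac1N\ln P_e\ge E_\varepsilon-\varepsilon$ w.h.p.

It remains to check that $E_\varepsilon\to E(R)$ as $\varepsilon\downarrow0$. We have $E_\varepsilon\le E(R)$, so the minimizers lie in the compact set $\{H\le E(R)+R\}$. Each of their limit points satisfies $\bar I(\rho)\le2R$. Continuity then gives $\liminf E_\varepsilon\ge E(R)$.

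### 4.4 Lower bound on $P_e$

Fix a state $\xi_0$ whose first component satisfies $\bar I(\rho_0)<2R$. Choose an open neighborhood $U\times V$ of $\xi_0$ on which $\Phi_{1+\varepsilon}\le\Phi_{1+\varepsilon}(\xi_0)+\varepsilon$. Here $U$ constrains $\rho$ and $V$ constrains $(a,b,v)$. Put
$$p=\mathbb P(\rho\in U),\qquad p'=\mathbb P((a,b,v)\in V),\qquad L=\binom M2.$$
By (7), $Lpp'\ge e^{N(2R-H(\xi_0)-o(1))}$. Applying (7) to the set $\{\rho\in U\}$ and the state $(\rho_0,0,0,1)$ shows that $Lp\to\infty$.

Let $K$ count the pairs $m<m'$ with $\rho_{mm'}\in U$. These vectors are pairwise independent. Indeed, two pairs share at most one codeword, and given that codeword their correlation vectors are independent, with laws that do not depend on it. Thus $\operatorname{Var}K\le Lp$, and Chebyshev's inequality gives $K\ge\frac34Lp$ w.h.p.

Next let
$$B=\sum_{m<m'}\mathbb P_z\big(\xi_{mm'}\in U\times V,\ Z_{mm'}>e^{N(1+\varepsilon)\alpha}\big).$$
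Lemma 2(a) gives $\mathbb EB=o(Lpp')$. By Markov's inequality, $B\le\frac14Lpp'$ w.h.p.

The law of $(a,b,v)$ does not depend on the code. Therefore, w.h.p.,
$$\sum_{m<m'}\mathbb P_z\big(\xi_{mm'}\in U\times V,\ Z_{mm'}\le e^{N(1+\varepsilon)\alpha}\big)=Kp'-B\ge\tfrac12Lpp'.\tag{8}$$
On each event in (8), formula (5) gives $\pi_{mm'}\ge\frac13e^{-N(\Phi_{1+\varepsilon}(\xi_0)+\varepsilon)}$. Summing and dividing by $M$, we obtain w.h.p.
$$-\tfrac1N\ln P_e\le H(\xi_0)+\Phi_{1+\varepsilon}(\xi_0)-R+2\varepsilon.$$
The right side can be made arbitrarily close to $E(R)$: take a minimizer for $E(R)$, multiply its $\rho$ by a factor slightly below 1, and take $\varepsilon$ small. Together with Section 4.3, this proves convergence in probability.

### 4.5 Convergence in $L^1$

By (4) and Cauchy–Schwarz, $(\mathbb E_zD)^2\le N\bar s\operatorname{Var}_zD$. When $D\ge0$, the decoder is correct with probability at most $\frac12$. So every code satisfies
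$$P_e\ge\tfrac12\,\mathbb P\big(\mathcal N(0,1)\ge\sqrt{N\bar s}\,\big)\ge e^{-O(N)}.\tag{9}$$
Thus $-\frac1N\ln P_e$ is uniformly bounded, and convergence in probability implies convergence in $L^1$. ∎

This completes the proofs of Theorems 1 and 2 and Corollary 1 of [1].

## 5. Proof of Theorem C

First let $\beta<\infty$. Theorems A and B give $E(R)\ge E^-(R)$. We decide when equality holds by evaluating a single state.

**Step 1: the optimal parameters.** The minimizer $\rho_i$ defining $A_i$ is the unique solution in $(-1,1)$ of
$$\theta\rho_i=S_i(1-\rho_i^2).\tag{10}$$
Hence $F$ is smooth. Writing $t=\lambda\mu$,
$$\partial_\theta F=\bar I(\rho)-2R,\qquad \partial_\lambda F=\Delta:=\overline{\mu s(1-2t)(1-\rho)}.$$
The function $F$ is an attained minimum of functions that are concave in $(\lambda,\theta)$ and strictly concave in $\lambda$, so it has both properties. Since $A_i\le S_i$, it tends to $-\infty$ as $\lambda+\theta\to\infty$. Thus a maximizer $(\lambda,\theta)$ exists, and $\lambda_1$ exists and is unique.

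At $\lambda=0$ we have $\Delta>0$. So at a maximizer $\lambda>0$, and
$$\bar I(\rho)\le2R,\qquad(\theta-1)(\bar I(\rho)-2R)=0,\qquad\Delta\ge0,\qquad\beta\Delta=\lambda\Delta.\tag{11}$$
Positivity of $\lambda$ and the last two conditions also hold at $(\lambda_1,1)$.

**Step 2: the test state.** Let $\xi_0$ have this $\rho$, and
$$a=-t\sqrt s\,(1-\rho),\qquad b=t\sqrt s\sqrt{1-\rho^2},\qquad v=1.$$
Substitution gives
$$H=\bar I(\rho)+\overline{t^2s(1-\rho)},\qquad h'=\sqrt s\,\big(t+(1-t)\rho\big),\qquad g-g'=\beta\Delta=\lambda\Delta\ge0.$$
By (11), $\xi_0$ is feasible for $E(R)$, and
$$H+g-g'-R=\overline{S(1-\rho)}+\bar I(\rho)-R=E^-(R).\tag{12}$$
Consequently $E(R)=E^-(R)$ whenever $\alpha\le g$ at $\xi_0$.

**Step 3: bounding $\alpha$.** Put
$$w=\theta+s(1-t)^2(1-\rho^2),\qquad\tau=\sqrt{h'^2+w},\qquad r^*=h'/\tau .$$
Then $\tau^2=\eta^2+\theta-1\ge\eta^2$, and (10) gives $\theta h'=t\sqrt s\,w$. It follows that $\theta I'(r^*)=t\sqrt s\,\tau$, and that
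$$I(r^*)=\tfrac12\ln\Big(1+\frac{t\sqrt s\,h'}\theta\Big)=\tfrac12\ln\Big(\frac1{1-\rho^2}+\frac{t^2s}\theta\Big)\ge I(\rho).\tag{13}$$
In particular, at $(\lambda_1,1)$ we have $R_c=\bar I(r^*)+\lambda_1\Delta>\bar I(\rho)=2R_*$.

By convexity of $I$, for $r\ge0$ we have, coordinatewise,
$$t\sqrt s\,\eta r-\theta I(r)\le t\sqrt s\,\tau r-\theta I(r)\le t\sqrt s\,h'-\theta I(r^*).$$
Apply this to an $r\ge0$ attaining $\alpha$. Since $R-\bar I(r)\ge0$ and $\beta\theta/\lambda\ge1$,
$$\alpha\le\frac\beta\lambda\Big(\overline{t\sqrt s\,\eta r}+\theta\big(R-\bar I(r)\big)\Big)\le g'+\frac{\beta\theta}\lambda\big(R-\bar I(r^*)\big).\tag{14}$$

If $\theta>1$, then (11) and (13) give $\bar I(r^*)\ge2R$, so $\alpha<g'\le g$. If $\theta=1$, then $\lambda=\lambda_1$, and (14) reads $\alpha-g\le\frac\beta\lambda(R-R_c)$. In both cases $R<R_c$ implies $\alpha<g$, and hence $E(R)=E^-(R)$.

**Step 4: rates $R>R_c$.** Now $\partial_\theta F(\lambda_1,1)<0$, so $(\lambda_1,1)$ maximizes $F$ by concavity. Use these parameters. Then $\tau=\eta$, and $r^*$ is admissible for $\alpha$. Thus, at $\xi_0$,
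$$\alpha\ge g'+R-\bar I(r^*)=g+R-R_c>g.$$

At every state,
$$H+\Phi_1\ge H+\tfrac\lambda\beta(g-g'),$$
and we have just shown that this inequality is strict at $\xi_0$. Completing the squares in $a,b$ and minimizing in $v$ reduces the right side to $\overline{S(1-\rho)}+\bar I(\rho)$. So the right side has the unique minimizer $\xi_0$, with value $E^-(R)+R$. Hence $H+\Phi_1>E^-(R)+R$ at every state. The minimum defining $E(R)$ is attained, so $E(R)>E^-(R)$.

**Step 5: $\beta=\infty$.** Choose a finite $\beta_0$ larger than both the optimal $\lambda$ and $\lambda_1$. Replacing $\beta$ by $\beta_0$ changes neither $E^-(R)$ nor $R_c$, and gives $\Delta=0$.

If $R<R_c$, then $\alpha<g=g'$ at $\xi_0$, and $H(\xi_0)=E^-(R)+R$ by (12). Increase $b$ slightly and then shrink $\rho$ slightly. This gives states arbitrarily near $\xi_0$ with $g'>\max\{g,\alpha\}$ and $\bar I(\rho)<2R$. Apply (8) at such a state, with $\varepsilon,U,V$ small. On each event counted there, $e^{Ng'}>\max\{e^{Ng},Z_{mm'}\}$, so the deterministic decoder outputs $m'$. Thus $-\frac1N\ln P_e\le E^-(R)+\delta$ w.h.p. for every $\delta>0$. Theorem A and (9), both valid for $\beta=\infty$, now give the claim.

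If $R>R_c$, note that whenever the deterministic decoder can err, the $\beta_0$-decoder errs with probability at least $\frac12$. The deterministic error probability is therefore at most twice that of the $\beta_0$-decoder, and Step 4 applies. ∎

**The colored limit.** Assume (1), with the $(s_i,\mu_i)$ uniformly bounded and $\int\mu^2\,\mathrm{snr}\,d\omega>0$. Then $F$ converges locally uniformly to its integral version, and $A_i\le S_i$ keeps the maximizers bounded. The limit is still strictly concave in $\lambda$. Hence $E^-(R)$, $\lambda_1$ and $R_c$ converge to their integral versions. Taking $\ell\to\infty$ first, as in [1], the bound (2) is therefore an equality at every positive rate below the limiting $R_c$.
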